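\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}

\title{The optimal constant in Harris' conjecture lies between $1.05$ and $2.54$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of Harris, Martinsson showed that triangle-free $d$-degenerate graphs have fractional chromatic number at most $(4+o(1))\frac{d}{\ln d}$. Martinsson and Steiner conjectured that the optimal leading constant is $1$. This is known to be true for graphs of girth at least five, while the best constant known in general is $2.85$, due to Kuang, Lin and Wang.

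We lower this constant to $2.54$, and we disprove the conjecture: for every large $d$, we construct a triangle-free $d$-degenerate graph whose fractional chromatic number exceeds $1.05\frac{d}{\ln d}$. The upper bound extends to random independent sets with non-uniform marginals.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ has \emph{fractional chromatic number} $\chi_f(G)\le k$ if some random independent set of $G$ contains each vertex with probability at least $1/k$. Given an ordering $v_1,\dots,v_n$ of the vertices, write $N_L(v)$ and $N_R(v)$ for the sets of neighbors of $v$ that come before and after $v$, respectively. The graph is \emph{$d$-degenerate} if the ordering can be chosen so that $|N_L(v)|\le d$ for all $v$. In that case $\chi_f(G)\le\chi(G)\le d+1$.

For triangle-free graphs of maximum degree $\Delta$, the greedy bound can be improved by a logarithmic factor. Johansson \cite{Johansson} proved that $\chi(G)=O(\Delta/\ln\Delta)$, and Molloy \cite{Molloy} obtained the leading constant $1+o(1)$. Nothing of the kind holds for degeneracy, since triangle-free $d$-degenerate graphs can have chromatic number $d+1$, see \cite{AKS,Descartes,Zykov}. Harris \cite{Harris} conjectured that the logarithmic saving reappears for the fractional chromatic number. Martinsson \cite{Martinsson} proved this, with the bound
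\[
\chi_f(G)\le(4+o(1))\frac{d}{\ln d}.
\]
The result was published in a joint paper with Steiner \cite{MS}, together with the following prediction for the leading constant.

\begin{conjecture}[\cite{Martinsson}; Conjecture 5.2 in \cite{MS}]\label{conj:MS}
As $d\to\infty$,
\begin{enumerate}[(i)]
\item every triangle-free $d$-degenerate graph has $\chi_f(G)\le(1+o(1))\frac{d}{\ln d}$, and
\item some triangle-free $d$-degenerate graph has $\chi_f(G)\ge(1-o(1))\frac{d}{\ln d}$.
\end{enumerate}
\end{conjecture}

Allen, Dhawan and Noel \cite{ADN} proved (ii), and showed that the bound in (i) holds for $C_4$-free graphs. Kuang, Lin and Wang \cite{KLW} extended the latter result to $K_{t,t}$-free graphs for each fixed $t$. For general triangle-free graphs they reduced the constant from $4$ to $2.85$, which to our knowledge is the best bound so far. Our first result improves on it.

\begin{theorem}\label{thm:main}
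If $d$ is sufficiently large, then every triangle-free $d$-degenerate graph $G$ satisfies $\chi_f(G)\le 2.54\frac{d}{\ln d}$.
\end{theorem}

Our second result shows that the constant cannot be brought down to $1$.

\begin{theorem}\label{thm:lower}
For every sufficiently large $d$ there is a triangle-free $d$-degenerate graph $G$ with $\chi_f(G)>1.05\frac{d}{\ln d}$. In particular, Conjecture \ref{conj:MS}(i) is false.
\end{theorem}

So in this problem, triangle-free graphs behave differently from graphs of girth five already in the leading term.

Theorem \ref{thm:main} has the usual consequence for induced bipartite subgraphs. A graph of minimum degree at least $d$ has a $d$-degenerate induced subgraph $H$ of minimum degree at least $d$. By \cite[Theorem 3.1]{EKT}, $H$ has an induced bipartite subgraph of average degree at least $d/\chi_f(H)$. For triangle-free graphs and large $d$ this is at least $0.39\ln d$, compared with $(\frac{20}{57}-o(1))\ln d$ in \cite{KLW}. We note that a bound of $(1-o(1))\ln d$ has been announced by Gir\~ao and Hunter, see \cite{Martinsson}.

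We deduce Theorem \ref{thm:main} from a statement with non-uniform marginals.

\begin{theorem}\label{thm:maingen}
There is a constant $p_0>0$ with the following property. Let $G$ be a triangle-free graph with ordered vertex set, and let $p:V(G)\to[0,p_0]$ satisfy
\[
p(v)\le\prod_{u\in N_L(v)}(1-p(u))\qquad\text{for all }v\in V(G).
\]
Then $G$ has a random independent set $I$ with $\mathbb{P}(v\in I)\ge 0.394\,p(v)$ for all $v$.
\end{theorem}

Without the restriction $p\le p_0$, this was proved in \cite{Martinsson} with the constant $0.196\dots$, and it is remarked there that $\frac14$ can be achieved.

The upper bound builds on the weighted process of \cite{Martinsson}. The main new ingredient is that the selection probabilities are recomputed at every step by maximizing a potential. This lets us work with a concave payoff function, where the martingale argument alone needs a convex one. Optimizing over vertex weights is an old device \cite{MotzkinStraus}, and we understand that it also plays a role in recent work on $K_r$-free graphs \cite{OpenAI}. We then feed the output of the process back into the inequality being proved. Repeated application of an inequality arising from the process is also one of the two ingredients in \cite{KLW}, and our second step is in the same spirit. The construction for Theorem \ref{thm:lower} attaches vertices to independent sets in the manner of Zykov \cite{Zykov}. Its building block is a layered relative of the uniform attachment graphs used in \cite{ADN}.

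Let $C$ be the smallest constant such that $\chi_f(G)\le(C+o(1))\frac{d}{\ln d}$ for all triangle-free $d$-degenerate graphs. Our results give $1.05\le C\le2.54$. We have not been able to determine $C$, and we expect neither bound to be tight.

\begin{problem}
Determine $C$. In particular, is $C\le2$?
\end{problem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:maingen}}

For a function $w$ on the vertices and a set $A$ of vertices, write $w(A)=\sum_{v\in A}w(v)$. Given $c:V(G)\to\R_{>0}$, let $\alpha_c(G)$ be the maximum of $c(I)$ over the independent sets $I$ of $G$. Define
\[
\psi(t):=\begin{cases}
\sqrt{1-2t/\sqrt3}&\text{if }0\le t\le1/\sqrt3,\\[2pt]
\frac{\sqrt3}{2}(1-t^2)&\text{if }1/\sqrt3\le t\le1,\\[2pt]
0&\text{if }t\ge1.
\end{cases}
\]
At $t=1/\sqrt3$ the first two expressions both have value $1/\sqrt3$ and derivative $-1$. Thus $\psi$ is continuous and non-increasing, $\psi(0)=1$, and $\psi$ is concave and continuously differentiable on $[0,1]$.

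We will obtain both theorems from the following inequality.

\begin{theorem}\label{thm:mainproc}
For every $\eta>0$ there is a $\delta>0$ such that the following holds. Let $G$ be a triangle-free graph with vertices $v_1,\dots,v_n$. Let $b,c:V(G)\to\R_{>0}$ and $w_0:V(G)\to\R_{\ge0}$ satisfy $w_0(v)\le\delta e^{-b(v)}$ for all $v$. Then
\[
\alpha_c(G)\ge\sum_{v}c(v)w_0(v)\left(1.183\,\psi\!\left(\frac{w_0(N_L(v))}{b(v)}\right)-\eta\right).
\]
\end{theorem}

The function $\psi$ was chosen to satisfy the next two inequalities.

\begin{claim}\label{claim:psi}
Let $0\le t<1$ and $t'\ge0$, and put $a=-\psi'(t)$.
\begin{enumerate}[(i)]
\item If $t'\le t$ and $\xi=\psi(t')/\psi(t)-1$, then
\[(1+\xi)(\psi(t')-\psi(t))+a(t'-t)\ge\tfrac12\psi(t)\xi^2.\]
\item If $t'>t>0$, then $\psi(t')-\psi(t)+a(t'-t)\ge-a(t'-t)^2/(2t)$.
\end{enumerate}
\end{claim}

\begin{proof}
The product $-\psi(t)\psi'(t)$ equals $1/\sqrt3$ on $[0,1/\sqrt3]$ and $\frac32t(1-t^2)$ on $[1/\sqrt3,1]$. It is therefore non-increasing, so $\psi^2$ is convex on $[0,1]$. In (i), the left side minus the right side equals
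\[
\frac{\psi(t')^2-\psi(t)^2+2\psi(t)a(t'-t)}{2\psi(t)},
\]
which is non-negative by this convexity.

The ratio $-\psi'(u)/u$ equals $1/(\sqrt3\,u\psi(u))$ on $(0,1/\sqrt3]$, where $u\psi(u)$ is increasing. It equals $\sqrt3$ on $[1/\sqrt3,1)$ and $0$ for $u>1$. It is therefore non-increasing, and
\[
\psi(t)-\psi(t')\le\int_t^{t'}\frac{au}{t}\,du=a(t'-t)+\frac{a(t'-t)^2}{2t}.\qedhere
\]
\end{proof}

Fix $G,b,c,w_0$ as in Theorem \ref{thm:mainproc}, and a parameter $\eps\in(0,\frac12)$. A \emph{state} consists of a set $U\subseteq V(G)$ and two functions $m,H:U\to\R_{\ge0}$. A \emph{weighting} of the state is a function $w:U\to\R_{\ge0}$ that vanishes wherever $m$ does. For a weighting $w$, put
\begin{align*}
t_w(v)&:=\frac{H(v)+w(N_L(v)\cap U)}{b(v)},\\
J(w)&:=\sum_{v\in U:\,m(v)>0}c(v)\left(w(v)\psi(t_w(v))-\frac{\eps\, w(v)^2}{2m(v)}\right).
\end{align*}
The function $J$ is continuous and tends to $-\infty$ at infinity, so it attains a maximum. We call this maximum the \emph{potential} of the state.

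\begin{claim}\label{claim:stat}
Let $w$ maximize $J$, and let $P=\{v:w(v)>0\}$. Then every $u\in P$ satisfies $t_w(u)<1$ and
\begin{equation}\label{eq:stat}
c(u)\left(\psi(t_w(u))-\frac{\eps\, w(u)}{m(u)}\right)=\sum_{z\in N_R(u)\cap P}\frac{c(z)w(z)a(z)}{b(z)},
\end{equation}
where $a(z):=-\psi'(t_w(z))$. In particular, $w(u)\le m(u)/\eps$.
\end{claim}

\begin{proof}
If $u\in P$ and $t_w(u)\ge1$, then the term of $u$ in $J(w)$ is negative. Changing $w(u)$ to $0$ removes this term and decreases no other term, a contradiction. So $t_w<1$ on $P$. It follows that $J$ is differentiable in $w(u)$ for $u\in P$, and \eqref{eq:stat} says that the derivative vanishes. The last assertion holds because $\psi\le1$ and $a\ge0$.
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{claim:star}
Fix a state and an independent set $S\subseteq U$. For $s\ge0$, let $F(s)$ be the potential of the state obtained by multiplying $m$ by $s$ on $S$. Then for all $s\ge1$,
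\[
F(1)\le\left(1-\frac1s\right)F(0)+\frac1sF(s).
\]
\end{claim}

\begin{proof}
Fix $s>0$. Let $m$ and $J$ refer to the state defining $F(s)$, let $w$ maximize $J$, and let $P$ and $a$ be as in Claim \ref{claim:stat}. For $z\in P$ write $t(z)=t_w(z)$ and $g(z)=w(z)/m(z)$, and put
\[
\Delta:=\frac\eps2\sum_{z\in S\cap P}c(z)w(z)g(z).
\]
Using the same $w$ in the state defining $F(s')$ gives
\begin{equation}\label{eq:up}
F(s')\ge F(s)+\left(1-\frac{s}{s'}\right)\Delta\qquad\text{for all }s'>s.
\end{equation}
We will show that
\begin{equation}\label{eq:down}
F(0)\ge F(s)-\Delta.
\end{equation}

To do so, we delete $S$ and raise the weight of every vertex that profits from the change. Let $w'$ vanish outside $P$, and define $w'(z)=(1+\xi(z))w(z)$ for $z\in P$ from left to right. When we reach $z$, the number $t'(z):=t_{w'}(z)$ is already determined, and we set
\[
\xi(z):=\begin{cases}
-1&\text{if }z\in S,\\
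\psi(t'(z))/\psi(t(z))-1&\text{if }z\notin S\text{ and }t'(z)\le t(z),\\
0&\text{otherwise.}
\end{cases}
\]
Note that $\xi\ge0$ outside $S$. Since $w'$ vanishes on $S$, we have $F(0)\ge J(w')$. Write $\xi_+=\max(\xi,0)$ and
\[
Q(z):=\frac1{b(z)}\sum_{u\in N_L(z)\cap P}w(u)\xi_+(u)^2.
\]

In the following displays all sums run over $P$, and we suppress the vertex from the notation. By the definition of $J$,
\[
J(w')-J(w)=\sum cw\left((1+\xi)\psi(t')-\psi(t)-\eps g\left(\xi+\tfrac12\xi^2\right)\right).
\]
Multiplying \eqref{eq:stat} by $w(u)\big(\xi(u)+\frac12\xi_+(u)^2\big)$ and summing over $u\in P$ gives
\[
\sum cw\,(\psi(t)-\eps g)\left(\xi+\tfrac12\xi_+^2\right)=\sum cw\,a\left(t'-t+\tfrac12Q\right).
\]
Combining the two identities, we get $J(w')-J(w)=\sum cwR$, where
\[
R=\begin{cases}
a(t'-t)+\frac12aQ-\frac12\eps g&\text{on }S,\\[2pt]
(1+\xi)(\psi(t')-\psi(t))+a(t'-t)+\frac12aQ-\frac12\psi(t)\xi^2&\text{outside }S.
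\end{cases}
\]
We bound $R$ at a vertex $z\in P$ in three cases.
\begin{itemize}
\item If $z\in S$, then no neighbor of $z$ lies in $S$. Hence $t'\ge t$, and $R\ge-\frac12\eps g$.
\item If $z\notin S$ and $t'\le t$, then $R\ge0$ by Claim \ref{claim:psi}(i).
\item If $z\notin S$ and $t'>t$, then $\xi=0$. Moreover $z$ has a left neighbor in $P$, so $t>0$. The Cauchy--Schwarz inequality gives
\[
(t'-t)^2\le\Bigg(\frac1{b(z)}\sum_{u\in N_L(z)\cap P}w(u)\xi_+(u)\Bigg)^2\le tQ,
\]
so $R\ge0$ by Claim \ref{claim:psi}(ii).
\end{itemize}
Thus $J(w')\ge J(w)-\Delta$, which proves \eqref{eq:down}.

Put $D(s)=F(s)-F(0)$. By \eqref{eq:up} and \eqref{eq:down}, we have $D(s')\ge(2-s/s')D(s)$ whenever $s'>s>0$. Now let $s>1$ and apply this along the sequence $1,s^{1/k},s^{2/k},\dots,s$. We obtain $D(s)\ge(2-s^{-1/k})^kD(1)$. Letting $k\to\infty$ gives $D(s)\ge sD(1)$, which is the claim.
\end{proof}

We can now describe the process. Start from the state $U=V(G)$, $m=w_0$, $H=0$, and from $I=\emptyset$. In step $i=1,\dots,n$, choose a maximizer $w$ for the current state according to some fixed rule, and put $q(v_i):=w(v_i)$. Remove $v_i$ from $U$, and add $q(v_i)$ to $H(z)$ for all $z\in N_R(v_i)$. Then do one of the following.
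\begin{itemize}
\item With probability $1-e^{-q(v_i)}$, add $v_i$ to $I$ and set $m=0$ on $N_R(v_i)$.
\item With probability $e^{-q(v_i)}$, multiply $m$ by $e^{q(v_i)}$ on $N_R(v_i)$.
\end{itemize}
Taking $w=m$ in place of a maximizer would give the process of \cite{Martinsson}.

If $v_i\in I$, then $q=0$ on $N_R(v_i)$, so $I$ is independent. Put $h(v):=q(N_L(v))/b(v)$. When $v$ is processed, we have $t_w(v)=h(v)$ and $m(v)\le w_0(v)e^{b(v)h(v)}$. So Claim \ref{claim:stat} shows that
\begin{equation}\label{eq:q}
q(v)>0\quad\Longrightarrow\quad h(v)<1\ \text{ and }\ q(v)\le\frac\delta\eps\,e^{-b(v)(1-h(v))}.
\end{equation}

\begin{claim}\label{claim:process}
\[
\E\sum_vc(v)q(v)\psi(h(v))\ge\sum_vc(v)w_0(v)\left(\psi\!\left(\frac{w_0(N_L(v))}{b(v)}\right)-\frac\eps2\right).
\]
\end{claim}

\begin{proof}
Let $\Psi_i$ be the potential after step $i$. Condition on the first $i-1$ steps, and let $w$ be the maximizer chosen in step $i$. Consider the state in which $v_i$ has been removed and $H$ has been updated, but $m$ is still unchanged. Since $G$ is triangle-free, $S=N_R(v_i)$ is independent. Let $F$ be the corresponding function from Claim \ref{claim:star}.

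The restriction of $w$ is a weighting of this state, and it has the same values $t_w$ as before. Hence $\Psi_{i-1}\le c(v_i)q(v_i)\psi(h(v_i))+F(1)$. By Claim \ref{claim:star} with $s=e^{q(v_i)}$, the conditional expectation of $\Psi_i$ is at least $F(1)$. Taking expectations and summing over $i$, and using $\Psi_n=0$, we see that the left side of the claim is at least $\Psi_0$. The right side is $J(w_0)$ in the initial state, which is at most $\Psi_0$.
\end{proof}

This already suffices for the constant $3$ in Theorem \ref{thm:main}. To do better, we use that the random function $q$ can itself play the role of $w_0$, by \eqref{eq:q}. This limits how much of the weight $q$ can lie on vertices with small $h$. We need one numerical estimate.

\begin{claim}\label{claim:mix}
There are $r_1,\dots,r_k>0$ and $u_1,\dots,u_k\ge0$ with $\sum_iu_ir_i\le0.1428$ such that
\[
\psi(h)\le0.7243+\sum_{i=1}^ku_i\,\psi\!\left(\frac{h}{(1-h)r_i}\right)\qquad\text{for all }0\le h<1.
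\]
\end{claim}

\begin{proof}
Substitute $r=h/(1-h)$, and let $\phi(r)=\psi(r/(1+r))$, a non-increasing function. On $[0,0.7]$ we have $\phi(r)^2=(1-\theta r)/(1+r)$ with $\theta=2/\sqrt3-1$, and
\[
(2\ln\phi)''=\frac1{(1+r)^2}-\frac{\theta^2}{(1-\theta r)^2}>0.
\]
So $\phi$ is convex on this interval. Put $\beta=\phi(0.7)$, so that $0.7242<\beta<0.7243$.

Let $k$ be large, let $r_i=0.7i/k$ for $0\le i\le k$, and let $\phi_k=\phi-\beta$. For $i=k,k-1,\dots,1$, suppose that $\phi_i$ is convex and non-negative on $[0,r_i]$ with $\phi_i(r_i)=0$, as is the case for $i=k$. Put
\[
u_i:=\frac{\phi_i(r_{i-1})}{\psi(r_{i-1}/r_i)}\ge0,\qquad\phi_{i-1}(r):=\phi_i(r)-u_i\psi(r/r_i).
\]
Then $\phi_{i-1}$ is convex on $[0,r_i]$ and vanishes at $r_{i-1}$ and $r_i$. It is therefore non-negative on $[0,r_{i-1}]$, so the recursion can continue, and it is non-positive on $[r_{i-1},r_i]$.

Let $M(r)=\sum_ju_j\psi(r/r_j)$. On $[r_{i-1},r_i]$ we have $\phi-\beta-M=\phi_{i-1}\le0$. For $r\ge0.7$ we have $\phi\le\beta$. This proves the stated inequality.

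It remains to bound $\sum_iu_ir_i$. The functions $M$ and $\phi-\beta$ are non-increasing and agree at $r_0,\dots,r_k$. Hence
\[
\sum_iu_ir_i\int_0^1\psi=\int_0^{0.7}M\le\int_0^{0.7}(\phi-\beta)+\frac1k.
\]
Here $\int_0^1\psi=\frac2{\sqrt3}-\frac59>0.5991$. Also $\phi(0)=1$, $\phi(0.175)<0.91$, $\phi(0.35)<0.8371$ and $\phi(0.525)<0.7762$. By convexity, the trapezoidal rule gives
\[
\int_0^{0.7}(\phi-\beta)\le0.175\,(0.5+0.91+0.8371+0.7762-3.5\cdot0.7242)<0.08551.
\]
Since $0.08551/0.5991<0.1428$, the claim holds for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mainproc}]
Call $\kappa>0$ \emph{attainable} if the theorem holds with $\kappa$ in place of $1.183$. Write $\alpha=\alpha_c(G)$. If $\delta\le\eps^2$, then $q\le\eps$ by \eqref{eq:q}. So $1-e^{-q}\ge(1-\eps)q$, and
\begin{equation}\label{eq:direct}
\E\sum_vc(v)q(v)\le\frac{\E\,c(I)}{1-\eps}\le\frac{\alpha}{1-\eps}.
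\end{equation}
As $\psi\le1$ and $\eps$ is arbitrary, \eqref{eq:direct} and Claim \ref{claim:process} show that $1$ is attainable.

Now suppose that $\kappa$ is attainable, and let $\delta_1$ be the value of $\delta$ that this provides for $\eta=\eps$. Let $u_i,r_i$ be as in Claim \ref{claim:mix}, and take
\[
\delta=\eps\min(\eps,\delta_1r_1,\dots,\delta_1r_k).
\]
Fix an outcome of the process and an index $i$. Put $b'(v)=b(v)(1-h(v))$ if $q(v)>0$, and $b'(v)=1$ otherwise. By \eqref{eq:q}, $q(v)/r_i\le\delta_1e^{-b'(v)}$ for all $v$. We may thus apply the inequality for $\kappa$ with $q/r_i$ and $b'$ in place of $w_0$ and $b$. This gives
\[
\sum_{v:\,q(v)>0}c(v)q(v)\,\psi\!\left(\frac{h(v)}{(1-h(v))r_i}\right)\le\frac1\kappa\left(r_i\alpha+\eps\sum_vc(v)q(v)\right).
\]
Together with Claim \ref{claim:mix} and \eqref{eq:direct}, it follows that
\[
\E\sum_vc(v)q(v)\psi(h(v))\le\left(0.7243+\frac{0.1428}{\kappa}+O(\eps)\right)\alpha,
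\]
where the implied constant depends only on $\kappa$ and the $u_i$. As $\eps$ is arbitrary, Claim \ref{claim:process} now shows that $(0.7243+0.1428/\kappa)^{-1}$ is attainable.

Iterating from $\kappa=1$, we obtain attainable numbers that converge to
\[
\frac{1-0.1428}{0.7243}>1.183.
\]
Since any positive number smaller than an attainable one is attainable, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maingen}]
We may delete the vertices with $p(v)=0$. Let $\delta\le1$ be given by Theorem \ref{thm:mainproc} for $\eta=10^{-4}$, and let $p_0<\delta$. Put $w_0=p/\sqrt3$ and $b=\ln(\delta/p)$, so that $w_0\le\delta e^{-b}$. The assumption on $p$ implies $p(N_L(v))\le\ln(1/p(v))$, and hence
\[
\frac{w_0(N_L(v))}{b(v)}\le\frac1{\sqrt3}\cdot\frac{\ln(1/p_0)}{\ln(\delta/p_0)}.
\]
The right side tends to $1/\sqrt3$ as $p_0\to0$. We have $\psi(1/\sqrt3)=1/\sqrt3$ and $1.183/3>0.3943$. So if $p_0$ is small enough, then
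\[
\alpha_c(G)\ge0.394\sum_vc(v)p(v)
\]
for all positive $c$, and by continuity for all non-negative $c$. By linear programming duality, $0.394\,p$ is dominated by a convex combination of indicator vectors of independent sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order the vertices so that $|N_L(v)|\le d$, and let $p\equiv(\ln d-2\ln\ln d)/d$. For large $d$ we have $p\le p_0$ and $(1-p)^d=(1+o(1))(\ln d)^2/d\ge p$. Theorem \ref{thm:maingen} gives
\[
\chi_f(G)\le\frac{1}{0.394\,p}=\left(\frac1{0.394}+o(1)\right)\frac d{\ln d},
\]
and $1/0.394<2.54$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We first describe the idea informally. Suppose that a random independent set $I$ contains each vertex with probability about $\frac{\ln d}{d}$, and measure densities in this unit. Take a small set $T$ of vertices that $I$ misses with probability $\frac12$. A family of common neighbors of $T$ has density $0$ when $I$ meets $T$, and we force it to have density about $2$ otherwise. A second family, attached to the first, must fill exactly the room that the first leaves. So must a third family attached to the second. The third family then copies the density of the first, but it has no edges to $T$. We may therefore join new vertices both to $T$ and to the third family. For them, the neighbors in the third family are twice as harmful as usual.

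Throughout this section $L=\ln d$ and $\sigma=\ln2$. The notation $o(1)$ refers to $d\to\infty$, uniformly in all vertex sets, blocks and distributions involved. We write $x_+=\max(x,0)$ and $0\ln0=0$.

We build a finite graph one vertex at a time, joining each new vertex to an independent set of at most $d$ earlier vertices. Any such graph is triangle-free and $d$-degenerate.

A \emph{pool} is a probability distribution on the vertices built so far in which every vertex has probability at most $d^{-6}$. Two vertices drawn independently from pools are adjacent with probability at most $2d^{-5}$, since one of them would have to be among the at most $d$ left neighbors of the other. The \emph{density} of an independent set $I$ in a pool $\pi$ is
\[
f(\pi):=\frac dL\,\pi(I).
\]
A \emph{random block} of length $t$ is a distribution $\rho$ on sequences $T$ of $t$ vertices such that the law of each entry is a pool, and any two entries are adjacent with probability at most $2d^{-5}$. We say that $T$ \emph{misses} $I$ if no entry of $T$ lies in $I$.

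We use three standard facts about the relative entropy $\KL(\nu\|\mu)=\sum_x\nu(x)\ln\frac{\nu(x)}{\mu(x)}$, see \cite{CT}. It is convex in $\nu$. It is at least $\ln(1/\mu(A))$ if $\nu$ is supported on $A$. Finally, if $\mu$ is a product measure, then it is at least the sum of the relative entropies of the marginals.

Every stage of the construction is an instance of the following claim.

\begin{claim}\label{claim:extend}
Fix $\gamma\in(0,1]$. Let $\rho$ be a random block of length $t\ge0$, and let $m\ge1$ be an integer with $mt\le(1-\gamma)d$. We can add new vertices, each adjacent only to new vertices and to entries of blocks in the support of $\rho$, and define pools $\pi_T$ and $\pi=\E_{T\sim\rho}\,\pi_T$ on the new vertices, so that the following holds for every independent set $I$.
\begin{enumerate}[(i)]
\item There are numbers $0\le x(T)\le f(\pi_T)$, with $x(T)=0$ unless $T$ misses $I$, whose mean $\bar x=\E_{T\sim\rho}\,x(T)$ is at least $f(\pi)-o(1)$, and such that either $\bar x=0$ or
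\[
\frac mL\,\E_{T\sim\rho}\left[\frac{x(T)}{\bar x}\ln\frac{x(T)}{\bar x}\right]+\gamma\bar x\le1+o(1).
\]
\item $\gamma f(\pi)\le\left(1+\frac mL\ln\rho(T\text{ misses }I)\right)_++o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $s=\lfloor\gamma d\rfloor$, $K=d^2$ and $N=K^2$. We add $N$ layers of vertices, with a pool $\pi_k$ on the $k$th layer. Suppose that $\pi_1,\dots,\pi_{k-1}$ have been defined. Let $\mu_k$ be the probability distribution obtained from
\[
\sum_{1\le j<\min(K,k)}\frac{2(K-j)}{K^2}\,\pi_{k-j}
\]
by putting the remaining mass on a dummy symbol. Let $\pi_k$ be the product of $m$ copies of $\rho$, $s$ copies of $\mu_k$, and the uniform distribution on $\{1,\dots,d^6\}$. The $k$th layer has one vertex for each tuple in the support of $\pi_k$.

Each such tuple lists at most $mt+s\le d$ earlier vertices. If these form an independent set, we call the new vertex \emph{regular} and join it to all of them. Otherwise it receives no left neighbors. By a union bound over pairs, a vertex drawn from $\pi_k$ is regular with probability at least $1-d^{-3}$.

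Let $\pi=\frac1N\sum_k\pi_k$. Let $\pi_T$ be the average, over $1\le i\le m$, of $\pi$ conditioned on the $i$th block being $T$. Because of the uniform coordinate, all these distributions are pools, and $\pi=\E_{T\sim\rho}\,\pi_T$.

Given $I$, let $I'$ be the set of regular new vertices in $I$, and put $p_k=\pi_k(I')$ and $p=\pi(I')$. If $p<1/d$, then $f(\pi)=o(1)$, and we take $x\equiv0$. Otherwise we take $x(T)=\frac dL\pi_T(I')$. Then $\bar x=\frac dLp\ge f(\pi)-o(1)$, and $x(T)=0$ unless $T$ misses $I$.

For $p_k>0$, let $\nu_k$ be $\pi_k$ conditioned on $I'$, and let $\nu_{k,i}$ be the law of the $i$th block under $\nu_k$. Under $\nu_k$, each of the $s$ coordinates drawn from $\mu_k$ avoids $I$. Its marginal therefore has relative entropy at least $-\ln(1-\mu_k(I))\ge\mu_k(I)$. Hence
\begin{equation}\label{eq:layer}
\ln\frac1{p_k}=\KL(\nu_k\|\pi_k)\ge\sum_{i=1}^m\KL(\nu_{k,i}\|\rho)+s\mu_k(I).
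\end{equation}

We average \eqref{eq:layer} with the weights $p_k/(Np)$. By Jensen's inequality, the average of the left side is at most $\ln(1/p)\le L$. The average of the laws $\nu_{k,i}$ is $\nu(T)=\rho(T)x(T)/\bar x$, so the first term on the right contributes at least $m\,\KL(\nu\|\rho)$.

For the last term, let $W$ run over the $N+K-1$ intervals of $K$ consecutive integers that meet $\{1,\dots,N\}$, and put $p_k=0$ for $k$ outside this range. Two indices at distance $j<K$ lie together in $K-j$ of these intervals. By the Cauchy--Schwarz inequality and $p_k\le1$,
\[
\sum_kp_k\mu_k(I)\ge\frac1{K^2}\sum_W\Big(\sum_{k\in W}p_k\Big)^2-\frac1K\sum_kp_k^2\ge\frac{(Np)^2}{N+K}-\frac{Np}{K}\ge Np\left(p-\frac2K\right).
\]
Altogether, $m\,\KL(\nu\|\rho)+s(p-2/K)\le L$. Dividing by $L$ gives (i). Since $\nu$ is supported on blocks that miss $I$, we have $\KL(\nu\|\rho)\ge-\ln\rho(T\text{ misses }I)$, and (ii) follows.
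\end{proof}

We construct $G$ from the empty graph by applying Claim \ref{claim:extend} as follows. Put $t=\lfloor\sigma d/L\rfloor$.
\begin{enumerate}[(1)]
\item Use the empty block, $m=1$ and $\gamma=1$. Call the resulting pool $B$.
\item Let $\rho$ be the law of $t$ independent samples from $B$. Use $\rho$ with $m=\lfloor L/(1+\sigma)\rfloor$ and $\gamma=1/(1+\sigma)$. Call the resulting pools $X_T$ and $X$.
\item For each $T$ in the support of $\rho$, use $X_T$ as a random block of length one, with $m=\lfloor d/3\rfloor$ and $\gamma=2/3$. Call the resulting pool $V_T$.
\item For each such $T$, use $V_T$ as a random block of length one, with $m=\lfloor2d/3\rfloor$ and $\gamma=1/3$. Call the resulting pool $Z_T$.
\item Let $\rho'$ be the law of a block $T\sim\rho$ followed by $\lfloor t/2\rfloor$ independent samples from $Z_T$. Use $\rho'$ with $m=\lfloor L/(2\sigma)\rfloor$ and $\gamma=1/4$. Call the resulting pool $Y$.
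\end{enumerate}
In each case, $m$ times the block length is at most $(1-\gamma)d$. Also $\rho'$ is a random block. Indeed, the samples from $Z_T$ are independent given $T$, and no vertex added in (4) is adjacent to a vertex added in (1).

Fix an independent set $I$ of $G$, and write $\E_T$ for expectation over $T\sim\rho$. Let $x(T)$ and $\bar x$ be given by Claim \ref{claim:extend}(i) for stage (2), and put
\begin{gather*}
a=f(B),\qquad v(T)=f(V_T),\qquad z(T)=f(Z_T),\\
D(T)=1-\tfrac23v(T)-\tfrac13z(T),\qquad\bar D=\E_TD(T).
\end{gather*}

\begin{claim}\label{claim:constraints}
Up to additive errors $o(1)$, the following inequalities hold.
\begin{enumerate}[(i)]
\item $a\le1$ and $\rho(T\text{ misses }I)\le1-a/2$.
\item $\bar x\le2-a$ and $\E_T[x(T)\ln(x(T)/2)]\le0$.
\item $z(T)\le3$ and $\big(\min(x(T),3)-z(T)\big)_+\le3D(T)$ for all $T$. In particular, $D(T)\ge0$.
\end{enumerate}
\end{claim}

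\begin{proof}
All inequalities in this proof hold up to $o(1)$. Claim \ref{claim:extend}(ii) for stage (1) gives $a\le1$. Hence
\[
\rho(T\text{ misses }I)=(1-aL/d)^t\le2^{-a}\le1-a/2,
\]
which proves (i).

For (ii) we may assume $\bar x>0$. Let $\mathcal K$ be the expectation appearing in Claim \ref{claim:extend}(i) for stage (2). That claim gives $\mathcal K+\bar x\le1+\sigma$. Since $\mathcal K\ge-\ln\rho(T\text{ misses }I)\ge\sigma a$, we get $\bar x\le1+\sigma(1-a)\le2-a$. Moreover,
\[
\E_T\left[x(T)\ln\frac{x(T)}2\right]=\bar x(\mathcal K+\ln\bar x-\sigma)\le\bar x(1-\bar x+\ln\bar x)\le0.
\]

For (iii), apply Claim \ref{claim:extend}(ii) to stages (3) and (4). Using $\ln(1-y)\le-y$ and $x(T)\le f(X_T)$, we get
\[
\tfrac23v(T)\le\left(1-\tfrac13x(T)\right)_+\qquad\text{and}\qquad\tfrac13z(T)\le\left(1-\tfrac23v(T)\right)_+.
\]
The first inequality gives $\frac23v(T)\le1$, so the second gives $z(T)\le3$ and $D(T)\ge0$. The first also gives $\min(x(T),3)\le3-2v(T)=z(T)+3D(T)$.
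\end{proof}

To combine these constraints we use an elementary inequality.

\begin{claim}\label{claim:pointwise}
Let
\[
\Phi(x)=\frac12+\frac\sigma4(2-x)+\frac3{10}\left(x\ln\frac x2-x+2\right).
\]
Then for all $x,z\ge0$,
\[
2^{-z/2}\le\Phi(x)+\frac4{15}\big(\min(x,3)-z\big)_+.
\]
\end{claim}

\begin{proof}
The function $\Phi(x)-2^{-x/2}$ and its derivative vanish at $x=2$. Its second derivative is $\frac{3}{10x}-\frac{\sigma^2}{4}2^{-x/2}$, which is positive because $\frac{\sigma^2}{4}x2^{-x/2}\le\frac{\sigma}{2e}<\frac3{10}$. So $\Phi(x)\ge2^{-x/2}$ for all $x\ge0$. Next, for $\lambda\ge0$, differentiation gives
\[
\min_{x\ge0}\,(\Phi(x)+\lambda x)=\frac{11}{10}+\frac\sigma2-\frac35\,2^{5/6}e^{-10\lambda/3}.
\]
For $\lambda=0$ this exceeds $0.377>2^{-3/2}$, and for $\lambda=\frac4{15}$ it exceeds $1$.

Writing $y=\min(x,3)$, we conclude that $\Phi(x)\ge2^{-y/2}$ and $\Phi(x)+\frac4{15}y\ge1$. (For $x\ge3$, the second inequality follows from $0.377+0.8>1$.) This proves the claim for $z\ge y$ and for $z=0$. The case $0<z<y$ follows by convexity of $2^{-z/2}$.
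\end{proof}

\begin{claim}\label{claim:Y}
Let $\Lambda=(1-a)+1.9\,(2-a-\bar x)+3.2\,\bar D$. Then $\Lambda\ge-o(1)$ and
\[
f(Y)\le2\log_2(1+\Lambda)+o(1).
\]
\end{claim}

\begin{proof}
By Claim \ref{claim:constraints}, each of the three terms of $\Lambda$ is at least $-o(1)$. Let $\omega$ be the probability that a block drawn from $\rho'$ misses $I$, and let $\chi(T)$ be the indicator that $T$ misses $I$. Recall that $x(T)=0$ when $\chi(T)=0$. By Claims \ref{claim:constraints} and \ref{claim:pointwise}, up to errors $o(1)$,
\begin{align*}
\omega&=\E_T\left[\chi(T)\left(1-z(T)L/d\right)^{\lfloor t/2\rfloor}\right]\le\E_T\left[\chi(T)2^{-z(T)/2}\right]\\
&\le\E_T\left[\chi(T)\Phi(x(T))\right]+\tfrac45\bar D\\
&=\tfrac12\E_T\chi(T)+\left(\tfrac\sigma4+\tfrac3{10}\right)\left(2\,\E_T\chi(T)-\bar x\right)+\tfrac3{10}\E_T\left[x(T)\ln\tfrac{x(T)}2\right]+\tfrac45\bar D\\
&\le\tfrac14(2-a)+\left(\tfrac\sigma4+\tfrac3{10}\right)(2-a-\bar x)+\tfrac45\bar D.
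\end{align*}
As $\sigma+1.2<1.9$, this gives $\omega\le(1+\Lambda)/4+o(1)$. Claim \ref{claim:extend}(ii) for stage (5) now yields
\[
f(Y)\le4\left(1+\frac12\log_2\frac{1+\Lambda}4\right)_++o(1)=2\log_2(1+\Lambda)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The graph $G$ is finite, triangle-free and $d$-degenerate. Suppose that $\chi_f(G)\le1.05\,d/L$. Then some random independent set $I$ contains each vertex with probability at least $\frac{20}{21}\cdot\frac Ld$. Taking expectations over $I$, we have $\E f(\pi)\ge\frac{20}{21}$ for every pool $\pi$. Hence
\[
\E(1-a)\le\frac1{21},\qquad\E(2-a-\bar x)\le\frac2{21}+o(1),\qquad\E\bar D\le\frac1{21},
\]
so that $\E\Lambda\le\frac8{21}+o(1)$. By Claim \ref{claim:Y} and Jensen's inequality,
\[
\frac{20}{21}\le\E f(Y)\le2\log_2\frac{29}{21}+o(1).
\]
But $\frac{20}{21}>0.95$ and $2\log_2\frac{29}{21}<0.94$, so this is impossible for large $d$.
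\end{proof}

\end{document}
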